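\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\Kl}{Kl}

\begin{document}

\title[Sums of generalized Dirichlet $L$-functions]{Sums of generalized Dirichlet $L$-functions beyond the spectral bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate short smooth sums of the generalized Dirichlet $L$-functions $\LL_{n^2-4l^2}(s)$ on the critical line, saving a power over the bound that comes from their spectral decomposition. As an application, the exponent in the error term for $\sum_{n\le X}\LL_{n^2-4}(1/2)$ is lowered unconditionally from $7/9$ to $170/219$.
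\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with short sums of the generalized Dirichlet $L$-functions
\begin{equation*}
\LL_D(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q=1}^{\infty}\frac{\rho_q(D)}{q^s},\qquad
\rho_q(D)=\#\{x \bmod 2q:\ x^2\equiv D \bmod 4q\}.
\end{equation*}
For a fundamental discriminant $D$ this is the Dirichlet $L$-function $L(s,\chi_D)$.

The convolution formula of Balkanova and Frolenkov \cite[Theorem 1.1]{BF} expands $\sum_n\omega(n)\LL_{n^2-4l^2}(s)$ over the spectrum of the modular group. If $\omega$ has a bump or a step of width $T$ at the point $X$, then Maass forms with spectral parameter up to $X/T$ contribute. For $l=1$ and $s=1/2$, summing their contributions in absolute value gives the error term
\begin{equation}\label{eq:spectral}
O\bigl(X^{1+\epsilon}T^{-1/2}\bigr).
\end{equation}
This already uses the Lindel\"of bound on average for symmetric square $L$-functions, so that any improvement amounts to cancellation between different Maass forms.

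Our main result is a power saving over \eqref{eq:spectral}. Fix an integer $l\ge1$ and a Schwartz function $\varphi$ whose Fourier transform has compact support in $\R\setminus\{0\}$. The last condition removes the main term. Put
\begin{equation*}
\Sigma(s)=\sum_{n\in\Z}\varphi\left(\frac{n-X}{T}\right)\LL_{n^2-4l^2}(s).
\end{equation*}

\begin{thm}\label{thm:main}
Fix $s$ with $\Re s=1/2$.
\begin{enumerate}
\item[(a)] If $X^{87/197}\le T\le X^{5/11}$, then for any $\epsilon>0$
\begin{equation*}
\Sigma(s)\ll\frac{X^{1+\epsilon}}{T^{1/2}}\left(\frac{T^{11}}{X^5}\right)^{1/56}=X^{\epsilon}\left(\frac{X^3}{T}\right)^{17/56}.
\end{equation*}
\item[(b)] For every $\delta>0$ there is $\delta'>0$ such that $\Sigma(s)\ll X^{1-\delta'}T^{-1/2}$ whenever $X^{1/3}\le T\le X^{1/2-\delta}$.
\end{enumerate}
\end{thm}

We apply this to the average of central values. Let
\begin{equation*}
E(X)=\sum_{2<n\le X}\LL_{n^2-4}(1/2)-\int_2^X\mathfrak m(x)\,dx,
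\end{equation*}
where
\begin{equation*}
\mathfrak m(x)=\frac{1}{2\zeta(3/2)}\left(\log(x^2-4)-\frac{\pi}{2}+3\gamma-2\frac{\zeta'(3/2)}{\zeta(3/2)}-\log 8\pi\right).
\end{equation*}
Call $\theta$ admissible if $L(1/2,\chi_D)\ll|D|^{\theta+\epsilon}$ for fundamental discriminants $D$. By \cite[Theorem 1.3]{BF}, we have $E(X)\ll X^{2/3+2\theta/3+\epsilon}$. With the value $\theta=1/6$ of Conrey and Iwaniec \cite{CI}, the exponent is $7/9$. Balkanova, Frolenkov and Risager \cite{BFR} extended this estimate to other points of the critical line, proved that $E(X)=\Omega(X^{1/2})$, and related the problem to the Prime Geodesic Theorem. The error term of Soundararajan and Young \cite{SY} in that theorem was recently improved by Acosta Reche \cite{AR} and Kaneko \cite{Ka2}. Their arguments concern approximations to $\LL_{n^2-4}(1)$ and do not affect $E(X)$. To our knowledge, $7/9$ has remained the best exponent for $E(X)$.

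\begin{thm}\label{thm:sharp}
For any $\epsilon>0$
\begin{equation*}
E(X)\ll X^{170/219+\epsilon},\qquad \frac{170}{219}=\frac79-\frac1{657}.
\end{equation*}
Furthermore, if $\theta\in(1/8,1/6]$ is admissible, then $E(X)\ll X^{\alpha}$ for some $\alpha<2/3+2\theta/3$.
\end{thm}

This falls well short of the exponent $2/3$, which follows from the Lindel\"of hypothesis. Our method needs $T<X^{1/2}$, so it cannot go below $3/4$, and we have not been able to reach $3/4$ either.

The proof of Theorem \ref{thm:main} has three parts.

First, we prove a second convolution formula (Theorem \ref{thm:conv}), in which only Kloosterman sums of modulus slightly larger than $T$ or smaller occur. It combines the delta method \cite{DFI,HB3} with a Voronoi formula. The delta method was applied to quadratic sequences by Templier \cite{Te}, and Voronoi formulas for $\LL_D(s)$ are due to Balkanova and Frolenkov \cite{BF2}. We derive a version in two variables that has the same shape for all moduli.

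Second, we treat the sum over the moduli. It is shorter than the total variation $X/T$ of its phase, and this is the source of the saving. We apply van der Corput's two processes alternately to a quadratic form in the Kloosterman sums. Each round produces a form of the same kind that is supported closer to the diagonal. Iterations in a similar spirit occur in the work of Kaczorowski and Perelli \cite{KP} on the Selberg class and, over finite fields, in \cite{Ka1}.

Third, to obtain the exponent in part (a), we stop the iteration early by means of Heath-Brown's $q$-analogue of van der Corput's inequality \cite{HB1}.

\section{Notation}

We write $\sigma=\Re s$, $e(x)=\exp(2\pi ix)$ and $\widehat f(u)=\int f(x)e(ux)\,dx$, and similarly in two variables. Throughout, $X$ is large, $\epsilon>0$ is sufficiently small, and
\begin{gather*}
X^{1/3}\le T\le X^{1/2},\qquad 1\le R\le X^{1/200},\\
K=X/T,\qquad Q=TR^2,\qquad Y=X^{\epsilon}.
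\end{gather*}
The parameter $R$ is the factor that we are going to save. Let $\omega(x)=\varphi((x-X)/T)$, so that
\begin{equation*}
\widehat\omega(u)=T\widehat\varphi(Tu)e(Xu).
\end{equation*}

The letter $A$ denotes an arbitrarily large constant, and quantities of size $O(X^{-A})$ are called negligible. The notation $F\lle G$ means $F\ll Y^{O(1)}G$, with an exponent that does not depend on $\epsilon$. Implied constants may depend on $l$, $\varphi$, $\epsilon$, $\delta$, $A$, on the order of a derivative, and on a compact set containing $s$. We fix $U_0\in C_c^\infty([1/2,2])$ such that $\sum_NU_0(x/N)=1$ for $x>0$, where $N$ runs over $2^j$, $j\in\Z$.

One has $\LL_0(s)=\zeta(2s-1)$, and for a fundamental discriminant $d$ (see \cite[Proposition 3]{Z})
\begin{equation}\label{eq:factor}
\LL_{df^2}(s)=L(s,\chi_d)\sum_{ab\mid f}\mu(a)\chi_d(a)a^{-s}b^{1-2s}.
\end{equation}
Hence $\LL_D(s)$ is holomorphic for $s\ne1$ and grows at most polynomially in $D$. For $1/2\le\sigma<1$ and $x\ge1$ we have
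\begin{equation}\label{eq:Lbounds}
\LL_D(s)\ll(1+|D|)^{1/4+\epsilon},\qquad\sum_{|D|\le x}|\LL_D(s)|^2\ll x^{1+\epsilon}.
\end{equation}
The first estimate is the convexity bound. The second follows from \eqref{eq:factor} and the bound $\sum_{|d|\le x}|L(s,\chi_d)|^4\ll x^{1+\epsilon}$ of \cite[Theorem 2]{HB2}.

\section{Correlations of Kloosterman sums}

Let $S(a,b;c)$ be the classical Kloosterman sum and put
\begin{equation*}
\Kl(m;c)=c^{-1/2}S(l^2,m;c).
\end{equation*}
This is real, and $\Kl(m;c)\ll c^\epsilon$ by Weil's bound. Denote by $c_*$ the product of the prime powers $p^j\,\|\,c$ with $j\ge2$.

\begin{lem}\label{lem:complete}
For all integers $n$ and $d$ we have
\begin{equation*}
\sum_{x\bmod c}\Kl(x;c)\Kl(x+d;c)e\left(\frac{nx}{c}\right)\ll c^{1/2+\epsilon}c_*^{1/2}(d,c)^{1/2}.
\end{equation*}
\end{lem}

\begin{proof}
Opening the Kloosterman sums and summing over $x$, we obtain
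\begin{equation*}
\sum_{\substack{y\bmod c\\(y(y+n),c)=1}}e\left(\frac{l^2\overline{y}-l^2\overline{(y+n)}-d(y+n)}{c}\right).
\end{equation*}
This factors over the prime powers dividing $c$, with the numerator multiplied by a unit in each factor. If $p\,\|\,c$ and $p\nmid d$, the numerator is a rational function of bounded degree with a simple pole at infinity. The factor is then $O(p^{1/2})$ by Weil's theorem \cite{W}. We estimate the other factors trivially.
\end{proof}

\begin{lem}\label{lem:incomplete}
Let $C\le M\le X$ and $M/C\le\Phi\le M/Y$. Let $c$ and $c+h$ be of size $C$. Suppose that $f$ is supported in $|x|\ll M$ and that $f^{(i)}\ll X(\Phi/M)^i$ for all $i\ge0$. Then, up to a negligible error,
\begin{multline*}
\Bigl|\sum_m\Kl(m;c)\Kl(m;c+h)f(m)\Bigr|^2\\
\lle C\|f\|_2^2+c_*^{1/2}(h,c)^{1/2}M\Phi^{1/2}\|f\|_\infty\|f\|_2 .
\end{multline*}
\end{lem}

\begin{proof}
Put $J=M/C$ and $f_j(x)=f(x)\overline{f(x+j(c+h))}$. Split the sum into residue classes modulo $c+h$ and apply Cauchy's inequality. The left-hand side is then
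\begin{equation*}
\lle C\sum_{j\ll J}\Bigl|\sum_m\Kl(m;c)\Kl(m+jh;c)f_j(m)\Bigr|.
\end{equation*}
For $j=0$ the inner sum is $\lle\sum_m|f(m)|^2$. Since $\Phi\le M/Y$, Poisson summation shows that this equals $\|f\|_2^2$ up to a negligible error.

For $j\ne0$, Poisson summation modulo $c$ and Lemma \ref{lem:complete} bound the inner sum by
\begin{equation*}
\lle c_*^{1/2}(jh,c)^{1/2}c^{-1/2}\sum_n|\widehat{f_j}(n/c)|.
\end{equation*}
The terms with $|n|>Y\Phi/J$ are negligible. By Parseval's identity,
\begin{equation*}
\frac1c\sum_n|\widehat{f_j}(n/c)|^2=\int_0^c\Bigl|\sum_{r\in\Z}f_j(x+rc)\Bigr|^2dx\ll J\|f\|_\infty^2\|f\|_2^2 .
\end{equation*}
So the inner sum is $\lle c_*^{1/2}(jh,c)^{1/2}\Phi^{1/2}\|f\|_\infty\|f\|_2$. It remains to use $\sum_{0<j\ll J}(j,c)\lle J$.
\end{proof}

\section{Convolution formula}

For a rapidly decreasing function $f$ on $\R^2$ let
\begin{equation*}
\mathcal V(f;\alpha)=\sum_{t,m\in\Z}\LL_{t^2-4m}(s)f(t,m)e(\alpha m).
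\end{equation*}

\begin{lem}[Voronoi formula]\label{lem:voronoi}
Let $\sigma>2$, $c\ge1$ and $ad-bc=1$. Suppose that $\widehat f(u,v)=\widehat\omega(u)\psi(v)$, where $\psi$ is a Schwartz function. Then
\begin{equation*}
\mathcal V\Bigl(f;\frac ac\Bigr)=\mathcal V\Bigl(g;-\frac dc\Bigr)+\frac{\zeta(2s)\psi(0)}{c^{1+s}}\sum_{h\in\Z}e\Bigl(-\frac{dh^2}{c}\Bigr)\widehat\omega\Bigl(\frac hc\Bigr),
\end{equation*}
where
\begin{equation}\label{eq:g}
g(t,m)=\frac1{c^{1+s}}\iint|v|^{-s}\psi\Bigl(\frac{-1}{c^2v}\Bigr)\widehat\omega\Bigl(\frac\eta c\Bigr)e\bigl(-v(\eta^2-t\eta+m)\bigr)\,d\eta\,dv.
\end{equation}
\end{lem}

\begin{proof}
The number $\rho_q(t^2-4m)$ counts the roots of $x^2+tx+m$ modulo $q$. Detecting them by additive characters and reducing fractions to lowest terms gives
\begin{equation*}
\LL_{t^2-4m}(s)=\zeta(2s)\sum_{q=1}^\infty\frac1{q^{1+s}}\sum_{\substack{r\bmod q\\(r,q)=1}}\sum_{x\bmod q}e\left(\frac{r(x^2+tx+m)}{q}\right).
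\end{equation*}
By Poisson summation in $t$ and $m$,
\begin{equation}\label{eq:Vdual}
\mathcal V(f;\alpha)=\frac{\zeta(2s)}2\sum_{\substack{q,r,h\in\Z\\(q,r)=1,\ q\ne0}}\frac{1}{|q|^{1+s}}e\Bigl(\frac{\overline rh^2}{q}\Bigr)\widehat f\Bigl(\frac hq,\frac rq+\alpha\Bigr).
\end{equation}
This holds, with absolute convergence, for every continuous rapidly decreasing $f$ such that $\widehat f(u,v)\ll(1+|u|+|v|)^{-3}$.

Define $\Psi(u,0)=0$ and, for $v\neq0$,
\begin{equation*}
\Psi(u,v)=|cv|^{-1-s}e\Bigl(-\frac{u^2}{v}\Bigr)\widehat f\Bigl(-\frac{u}{cv},-\frac1{c^2v}\Bigr).
\end{equation*}
With constants depending on $f$ and $c$, the function $\Psi$ is supported in $|u|\ll|v|$, is smooth, and has all derivatives $O((1+|u|+|v|)^{-3})$. Thus $\Psi=\widehat g$ for a function $g$ to which \eqref{eq:Vdual} applies. Fourier inversion and the substitution $u=-v\eta$ give \eqref{eq:g}.

Take $\alpha=a/c$ in \eqref{eq:Vdual} and put $q'=aq+cr$, $r'=bq+dr$. The terms with $q'=0$ are those with $(q,r)=\pm(c,-a)$, and they give the second summand in the lemma. For $qq'\ne0$ we have
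\begin{equation*}
\frac rq+\frac ac=\frac{q'}{cq},\qquad\frac{r'}{q'}-\frac dc=-\frac{q}{cq'},\qquad
\frac{\overline r}{q}\equiv\frac{\overline{r'}}{q'}+\frac{c}{qq'}\pmod 1 .
\end{equation*}
To see the congruence, write $r\overline r-qx=1$. Then $a\overline r+cx$ is an inverse of $r'$ modulo $q'$, and $\overline rq'-(a\overline r+cx)q=c$. Consequently, the summand in \eqref{eq:Vdual} equals
\begin{equation*}
\frac1{|q'|^{1+s}}e\Bigl(\frac{\overline{r'}h^2}{q'}\Bigr)\Psi\Bigl(\frac h{q'},\frac{r'}{q'}-\frac dc\Bigr).
\end{equation*}
This expression vanishes when $q=0$. Summing it over all coprime $q'\ne0$, $r'$ and all $h$, we obtain $\mathcal V(g;-d/c)$.
\end{proof}

We use the delta method in the form of \cite[Theorem 1 and Lemma 5]{HB3}. There are a constant $c_Q\asymp1$ and a smooth function $\mathfrak h(x,y)$, vanishing for $x>\max(1,2|y|)$, such that for $n\in\Z$
\begin{equation*}
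\mathbf 1_{n=0}=\frac{c_Q}{Q^2}\sum_{c=1}^\infty\sum_{\substack{a\bmod c\\(a,c)=1}}e\Bigl(\frac{an}{c}\Bigr)\mathfrak h\Bigl(\frac cQ,\frac n{Q^2}\Bigr).
\end{equation*}
For $0<x\le 1$ and $|y|\le1$ one has $\partial_y^j\mathfrak h(x,y)\ll x^{-1-j}(1+|y|/x)^{-A}$.

Fix $U\in C_c^\infty([-1/2,1/2])$ with $U(0)=1$. For $c\le Q$ let
\begin{equation*}
\Delta_c(y)=\frac{c_Q}{Q^2}\mathfrak h\Bigl(\frac cQ,\frac{y-l^2}{Q^2}\Bigr)U\Bigl(\frac{y-l^2}{Q^2}\Bigr),\qquad\psi_c=\widehat{\Delta_c}.
\end{equation*}
The functions $y\mapsto cQ\Delta_c(cQy)$ form a bounded subset of the Schwartz space. Therefore $p_c(v)=|v|^{-s}\psi_c(-1/(c^2v))$ satisfies
\begin{equation}\label{eq:p}
v^jp_c^{(j)}(v)\ll|v|^{-\sigma}\bigl(1+Q/(c|v|)\bigr)^{-A}.
\end{equation}
For dyadic $N$ define
\begin{gather}
\Xi_{c,N}(z)=\int U_0(|v|/N)p_c(v)e(-vz)\,dv,\notag\\
g_{c,N}(t,m)=\frac{T}{c^{1+s}}\int\widehat\varphi\Bigl(\frac{T\eta}{c}\Bigr)e\Bigl(\frac{X\eta}{c}\Bigr)\Xi_{c,N}(\eta^2-t\eta+m)\,d\eta.\label{eq:gN}
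\end{gather}
These functions are entire in $s$.

\begin{thm}\label{thm:conv}
For $\sigma>2$ we have $\Sigma(s)=\Sigma_0(s)+\Sigma_1(s)$, where
\begin{align*}
\Sigma_0(s)&=\zeta(2s)\sum_{c\le Q}\frac{\psi_c(0)}{c^{1+s}}\sum_{h\in\Z}S(l^2,h^2;c)\,\widehat\omega\Bigl(\frac hc\Bigr),\\
\Sigma_1(s)&=\sum_{c\le Q}\sum_N\sum_{t,m\in\Z}\LL_{t^2-4m}(s)S(l^2,m;c)g_{c,N}(t,m).
\end{align*}
\end{thm}

\begin{proof}
Let $f_c(t,m)=\omega(t)\Delta_c(m)$. Detecting the condition $m=l^2$ by the delta method, we find
\begin{equation*}
\Sigma(s)=\sum_{c\le Q}\sum_{\substack{a\bmod c\\(a,c)=1}}e\Bigl(-\frac{al^2}{c}\Bigr)\mathcal V\Bigl(f_c;\frac ac\Bigr).
\end{equation*}
Now apply Lemma \ref{lem:voronoi}, sum over $a$, and decompose the integral over $v$ in \eqref{eq:g} dyadically. The resulting series converges absolutely by Lemma \ref{lem:weights} below.
\end{proof}

\section{Some properties of the weight functions}

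Integration by parts and \eqref{eq:p} give
\begin{equation}\label{eq:Xi}
\Xi_{c,N}(z)\ll N^{1-\sigma}\Bigl(1+\frac Q{cN}\Bigr)^{-A}(1+N|z|)^{-A}.
\end{equation}
Since $c\le Q$, we also have
\begin{equation}\label{eq:z}
\Bigl(1+\frac Q{cN}\Bigr)(1+N|z|)\ge1+|z|.
\end{equation}

\begin{lem}\label{lem:weights}
Let $\sigma>1/2$. Then
\begin{equation}\label{eq:gtriv}
g_{c,N}(t,m)\ll Tc^{-3/2}N^{1/2-\sigma}\Bigl(1+\frac Q{cN}\Bigr)^{-A}.
\end{equation}
This bound can be multiplied by $(X+|t|+|m|)^{-A}$ outside the two ranges
\begin{enumerate}
\item[(I)] $|t|\le X^{1/20}$ and $|m|\le X^{1/15}$;
\item[(II)] $X^{1/20}<|t|\le YX/Q$, $|m|\le t^2$ and $N\asymp X/(c|t|)$.
\end{enumerate}
\end{lem}

\begin{proof}
The set of $\eta$ with $|\eta^2-t\eta+m|\le y$ has measure $O(y^{1/2})$. So \eqref{eq:gtriv} follows from \eqref{eq:Xi}.

In \eqref{eq:gN} we have $|\eta|\asymp c/T\le X^{1/100}$. Suppose that $|t|\le X^{1/20}$ and $|m|>X^{1/15}$, or that $|t|>X^{1/20}$ and $|m|>t^2$. Then $|\eta^2-t\eta+m|\gg|m|$, and by \eqref{eq:z} we gain any power of $|m|$. This is sufficient.

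Now let $|t|>X^{1/20}$ and $|m|\le t^2$. Open $\Xi_{c,N}$ in \eqref{eq:gN} and put $\eta=cu/T$. The derivative of the phase with respect to $u$ is $K+vc(t-2\eta)/T$. Unless $N\asymp X/(c|t|)$, it has size $K+Nc|t|/T$, and this also bounds the second derivative. Repeated integration by parts in $u$ gives
\begin{equation*}
g_{c,N}(t,m)\ll N^{1-\sigma}\Bigl(1+\frac Q{cN}\Bigr)^{-A}\Bigl(K+\frac{Nc|t|}{T}\Bigr)^{-A}.
\end{equation*}
This is sufficient, because $K\ge T$ implies $(K+Nc|t|/T)^2\ge X+N|t|$, and $(1+1/N)(X+N|t|)\ge X+N+|t|$.

Finally, if $N\asymp X/(c|t|)$ and $|t|>YX/Q$, then $Q/(cN)\gg\max(Y,|t|/X)$. In this case the claim follows from \eqref{eq:gtriv}.
\end{proof}

\begin{cor}\label{cor:cont}
Theorem \ref{thm:conv} holds for $\sigma>1/2$, $s\ne1$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:weights}, the series $\Sigma_1(s)$ converges absolutely and locally uniformly in this region.
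\end{proof}

\section{The sum over the moduli}

By an \emph{amplitude} we mean a smooth function that is supported in a fixed compact subset of $(0,\infty)^d$ and whose derivatives of each order are $O(1)$. Given a monomial $G$ with real exponents, a \emph{weight of size $\Lambda$ and type $G$} is a function
\begin{equation*}
\Omega=V\cdot e\bigl(\Lambda(\lambda G+Y^{-1}V_1)\bigr),
\end{equation*}
where $V$ is an amplitude, $V_1$ is a real amplitude, and $\lambda$ is a real constant with $|\lambda|\asymp1$. The constants implicit in these definitions change at each step below, but the number of steps is bounded. We write $\mathbf x=(x_1,x_2,x_3)$ and
\begin{equation*}
G_\nu(\mathbf x)=\bigl(x_1x_2^{-2}x_3^\nu\bigr)^{1/(\nu+1)},\qquad
G_\nu^*(\mathbf x,y)=x_3\bigl(x_1x_2^{-2}y^{-1}\bigr)^{1/(\nu+1)}.
\end{equation*}

We need stationary phase in the form of \cite[Main Theorem]{KPY}. Let $V(\mathbf x,y)$ be an amplitude. Suppose that, on a box containing its support, $F$ is real with bounded derivatives, $|F_{yy}|\gg1$, and $F_y$ vanishes at $y_0(\mathbf x)$. Then for some amplitude $V_2$
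\begin{equation}\label{eq:stat}
\int V(\mathbf x,y)e(\Lambda F(\mathbf x,y))\,dy=\frac{V_2(\mathbf x)}{\Lambda^{1/2}}e\bigl(\Lambda F(\mathbf x,y_0(\mathbf x))\bigr)+O(\Lambda^{-A}).
\end{equation}

\begin{lem}\label{lem:B}
Let $\nu\ge0$, $Y\le\Lambda\le X$ and $1\le W\le X$. Let $\Omega$ be a weight of size $\Lambda$ and type $G_\nu^*$, and put $\kappa(\mathbf x)=\sum_{w\in\Z}\Omega(\mathbf x,w/W)$. Then
\begin{equation}\label{eq:B}
\kappa(\mathbf x)=\frac{W}{\Lambda^{1/2}}\sum_{0<|j|\ll\Lambda/W}\Omega_j(\mathbf x)+O(X^{-A}),
\end{equation}
where the $\Omega_j$ are weights of size $\Lambda$ and type $G_{\nu+1}$. Moreover,
\begin{equation}\label{eq:kappanorms}
\kappa(\mathbf x)\ll\Lambda^{1/2},\qquad\int|\kappa(\mathbf x)|^2dx_1\ll W.
\end{equation}
\end{lem}

\begin{proof}
Write the phase of $\Omega$ as $\Lambda F$. Poisson summation expresses $\kappa/W$ as a sum over $j\in\Z$ of integrals over $y$ with phase $\Lambda(F-\xi y)$, where $\xi=jW/\Lambda$. Unless $|\xi|\asymp1$ and $\xi\lambda<0$, integration by parts shows that the integral is $O((\Lambda+|j|W)^{-A})$.

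In the remaining case we apply \eqref{eq:stat}. The function $\lambda G_\nu^*-\xi y$ has the unique nondegenerate stationary point
\begin{equation*}
y_0=\Bigl(\frac{-\lambda}{(\nu+1)\xi}\Bigr)^{(\nu+1)/(\nu+2)}G_{\nu+1}(\mathbf x),
\end{equation*}
and its value there is $-(\nu+2)\xi y_0$. By the implicit function theorem, the term $Y^{-1}V_1$ changes the stationary value and each of its derivatives by $O(1/Y)$. This proves \eqref{eq:B}, and with it the first bound in \eqref{eq:kappanorms}.

For the second bound we may assume that $\Lambda\gg W$, as otherwise $\kappa$ is negligible. Expand the square. Since $|F_{x_1y}|\asymp1$, integration by parts in $x_1$ shows that a pair $w_1,w_2$ contributes $O((1+\Lambda|w_1-w_2|/W)^{-2})$. The sum over all pairs is $O(W)$.
\end{proof}

We also need a smooth form of van der Corput's inequality. Fix a real even $\varrho_0\in C_c^\infty([-1/4,1/4])$ with integral $1$, and let $\varrho=\varrho_0*\varrho_0$. If a sequence $f(c)$ is supported in an interval of length $O(W)$ and $0<H\le W$, then
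\begin{equation}\label{eq:vdC}
\Bigl|\sum_cf(c)\Bigr|^2\ll\frac WH\sum_{h\in\Z}\varrho\Bigl(\frac hH\Bigr)\sum_cf(c)\overline{f(c+h)}.
\end{equation}
This is Cauchy's inequality applied to $H^{-1}\int\sum_cf(c)\varrho_0((c-y)/H)\,dy$.

For the rest of the section let
\begin{equation*}
1\le C\le Q,\qquad1\le Z\le YX/Q,\qquad M=ZC/T,\qquad P=K/C,
\end{equation*}
and assume that $M\ge1$ and $P\ge Y$. Note that $Z\le YKR^{-2}$ and $M\le YK$. Let
\begin{equation}\label{eq:beta}
\beta(m,c)=\gamma_c\Kl(\pm m;c),\qquad
\eta(m,t)=\pm\frac mt\Bigl(1+\frac1YV_0\Bigl(\frac mM,\frac tZ\Bigr)\Bigr),
\end{equation}
where the two signs are fixed, $V_0$ is a real amplitude, and the numbers $|\gamma_c|\le1$ vanish unless $C/2<c\le C$. Our aim is to estimate
\begin{equation*}
\mathcal T=\sum_{m\asymp M}\sum_{t\asymp Z}\Bigl|\sum_c\beta(m,c)e\Bigl(\frac{X\eta(m,t)}{c}\Bigr)\Bigr|^2.
\end{equation*}

For $\nu\ge1$ and a weight $\Omega$ of size $PW$ and type $G_\nu$, consider the form
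\begin{equation*}
\mathcal Q=\sum_{m,c,w}\beta(m,c)\overline{\beta(m,c+w)}\,\Omega\Bigl(\frac mM,\frac cC,\frac wW\Bigr).
\end{equation*}
Let $\NN_\nu(W_0)$ be the supremum of $|\mathcal Q|/(MC(PW)^{1/2})$ over all $1\le W\le W_0$ and all such weights. We put $\NN_\nu(W_0)=0$ if $W_0<1$. Trivially,
\begin{equation}\label{eq:Ntriv}
\NN_\nu(W_0)\lle(W_0/P)^{1/2}.
\end{equation}

\begin{lem}\label{lem:first}
We have $\mathcal T\lle MCK\bigl(R^{-2}+\NN_1(C/Y)\bigr)$.
\end{lem}

\begin{proof}
Majorize the ranges of $m$ and $t$ by nonnegative amplitudes, and apply \eqref{eq:vdC} to the sum over $c$ with $H=C/Y$. The term $h=0$ contributes $\lle MCZ\lle MCKR^{-2}$. The terms $h$ and $-h$ are complex conjugates, so it suffices to consider $h>0$. Insert $U_0(h/W)$, where $W$ is dyadic and $1\le W\le H$. The phase is
\begin{equation*}
\frac{X\eta(m,t)h}{c(c+h)},\qquad\text{and}\qquad\frac{XMW}{ZC^2}=PW.
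\end{equation*}
After inserting a redundant cutoff in $c$, we thus have a weight of size $PW$ and type $G_0^*$ in the variables $(m/M,c/C,h/W,t/Z)$. Apply \eqref{eq:B} to the sum over $t$. The contribution of each $W$ is
\begin{equation*}
\lle\frac{Z}{(PW)^{1/2}}\cdot\frac{PW}{Z}\cdot MC(PW)^{1/2}\NN_1(C/Y),
\end{equation*}
and $PW\le K$.
\end{proof}

\begin{lem}\label{lem:step}
Let $\nu\ge1$, $W_0\le C/Y$ and $1\le k\le P/Y$. Then
\begin{equation}\label{eq:step}
\NN_\nu(W_0)^2\lle\frac1k+\NN_{\nu+1}\Bigl(\frac{W_0k}{P}\Bigr).
\end{equation}
If in addition $C\le M$ and $W_0k\le M/Y^2$, then
\begin{equation}\label{eq:last}
\NN_\nu(W_0)^4\lle\frac1{k^2}+\frac{W_0}{P^2}\left(\frac CM+k\Bigl(\frac{W_0}{M}\Bigr)^{1/2}\right).
\end{equation}
\end{lem}

\begin{proof}
Let $1\le W\le W_0$ and $H=Wk/P$. Put $c'=c+w$ in $\mathcal Q$. By Cauchy's inequality,
\begin{equation*}
|\mathcal Q|^2\lle MC\sum_{m,c'\in\Z}\Bigl|\sum_c\beta(m,c)\Omega\Bigl(\frac mM,\frac cC,\frac{c'-c}{W}\Bigr)\Bigr|^2.
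\end{equation*}
Apply \eqref{eq:vdC} and estimate the term $h=0$ trivially. This gives
\begin{equation}\label{eq:diff}
\frac{|\mathcal Q|^2}{(MC)^2PW}\lle\frac1k+\frac{1}{MCPH}\Bigl|\sum_{h>0}\varrho\Bigl(\frac hH\Bigr)\sum_{m,c}\beta(m,c)\overline{\beta(m,c+h)}\kappa_{c,h}(m)\Bigr|,
\end{equation}
where
\begin{equation*}
\kappa_{c,h}(m)=\sum_w\Omega\Bigl(\frac mM,\frac cC,\frac wW\Bigr)\overline{\Omega\Bigl(\frac mM,\frac{c+h}{C},\frac{w-h}{W}\Bigr)}.
\end{equation*}

Insert $U_0(h/W')$, where $W'$ is dyadic and $1\le W'\le H$, and put $(\mathbf x,y)=(m/M,c/C,h/W',w/W)$. If $PW\cdot F(x_1,x_2,y)$ is the phase of $\Omega$, then the phase of the summand in $\kappa_{c,h}$ is
\begin{equation*}
PW'x_3\int_0^1\Bigl(F_y-\frac WCF_{x_2}\Bigr)\Bigl(x_1,x_2+\frac{uW'x_3}{C},y-\frac{uW'x_3}{W}\Bigr)du.
\end{equation*}
We have $W/C\le1/Y$, $W'/W\le1/Y$ and
\begin{equation*}
x_3\,\partial_yG_\nu(x_1,x_2,y)=\frac{\nu}{\nu+1}G_\nu^*(\mathbf x,y).
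\end{equation*}
Hence the summand, multiplied by $\varrho(h/H)U_0(h/W')$, is a weight of size $PW'$ and type $G_\nu^*$. By \eqref{eq:B}, the contribution of $W'$ to \eqref{eq:diff} is
\begin{equation*}
\ll\frac1{MCPH}\cdot\frac{W}{(PW')^{1/2}}\cdot\frac{PW'}{W}\cdot MC(PW')^{1/2}\NN_{\nu+1}(H)=\frac{W'}{H}\NN_{\nu+1}(H).
\end{equation*}
Summing over $W'$ proves \eqref{eq:step}.

To prove \eqref{eq:last}, we may assume that $H\ge1$. Fix $c$ and $1\le h\le H$, and let $f=\kappa_{c,h}$. The description of the phase above and \eqref{eq:kappanorms} give
\begin{equation*}
f^{(i)}\ll W(PH/M)^i,\qquad\|f\|_\infty^2\ll PH=Wk,\qquad\|f\|_2^2\ll MW.
\end{equation*}
Put $\Phi=YPH=YWk$. Then $M/C\le YP\le\Phi\le M/Y$, so Lemma \ref{lem:incomplete} applies to $f(\pm x)$. It shows that the sum over $m$ in \eqref{eq:diff} is
\begin{equation*}
\lle c_*^{1/4}(h,c)^{1/4}MW^{1/2}\Bigl(\frac CM+k\Bigl(\frac WM\Bigr)^{1/2}\Bigr)^{1/2}.
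\end{equation*}
Now use $\sum_{1\le h\le H}(h,c)\lle H$ and $\sum_{c\le C}c_*^{1/4}\ll C$, and square the resulting inequality.
\end{proof}

\begin{lem}\label{lem:T}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $QR^{44}\le K$ and $Q^6R^{44}\le K^5$;
\item[(b)] $T\le X^{1/2-\delta}$ and $R=X^{\delta'}$, where $\delta'>0$ is sufficiently small in terms of $\delta$.
\end{enumerate}
Then the assumption $P\ge Y$ is automatically satisfied, and $\mathcal T\lle CK^2R^{-2}$.
\end{lem}

\begin{proof}
Put $k_\nu=R^{2^{\nu+1}}$, $W_1=C/Y$, $W_{\nu+1}=W_\nu k_\nu/P$ and $B=1+K/M$. As long as $k_\nu\le P/Y$, inequality \eqref{eq:step} shows that the estimate
\begin{equation}\label{eq:goal}
\NN_\nu(W_\nu)\lle(BR^{-2})^{2^{\nu-1}}
\end{equation}
follows from the same estimate for $\nu+1$. For $\nu=1$ it implies the lemma, by Lemma \ref{lem:first} and $MB\lle K$. So it is enough to prove \eqref{eq:goal} for one suitable value of $\nu$.

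In case (b) let $\nu_0=\lceil2/\delta\rceil$ and $\delta'\le2^{-\nu_0-2}\delta$. Then $P\ge K/Q\ge X^\delta$, and $k_\nu\le X^{\delta/2}$ for $\nu\le\nu_0$. Therefore $W_{\nu_0+1}\le C/X<1$, and \eqref{eq:goal} holds trivially for $\nu=\nu_0+1$.

In case (a) we have $P\ge K/Q\ge K^{1/6}$, $R^{44}\le P$ and $CR^{44}\le P^5$. Thus $k_3=R^{16}\le P/Y$ and
\begin{equation*}
W_3\le CR^{12}P^{-2}\le P^3R^{-32}.
\end{equation*}
We prove \eqref{eq:goal} for $\nu=3$. If $B\ge P^{1/4}$, it follows from \eqref{eq:Ntriv}. Otherwise $M\ge CP^{3/4}$, so that $W_3k_3\le C\le M/Y^2$ and \eqref{eq:last} applies with $k=k_3$. We have
\begin{equation*}
\frac CM\le\frac BP,\qquad\frac{k_3^2W_3}{M}\le\frac{R^{44}}{P^2}\cdot\frac CM\le\frac B{P^2}.
\end{equation*}
Hence $\NN_3(W_3)^4\lle BR^{-32}$, which is sufficient.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Assume that condition (a) or (b) of Lemma \ref{lem:T} holds. We are going to show that
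\begin{equation}\label{eq:saving}
\Sigma(s)\lle XT^{-1/2}R^{-1}.
\end{equation}
The right-hand side exceeds $X^{2/3}$, so terms of size $O(X^{2/3})$ can be discarded.

\subsection{The strip $1/2<\sigma<1$}

We use Corollary \ref{cor:cont}. The sum over $h$ in $\Sigma_0$ is restricted to $0<|h|\ll c/T$. Thus $\Sigma_0(s)\lle Q$, which can be discarded.

In $\Sigma_1$ only the two ranges of Lemma \ref{lem:weights} matter. By \eqref{eq:gtriv}, we have $\sum_N|g_{c,N}|\ll Tc^{-3/2}$. By \eqref{eq:Lbounds}, range (I) therefore contributes $\lle TX^{1/20+1/15+1/40}$, which can also be discarded.

We split range (II) into $O(\log^2X)$ pieces, on each of which $N$ is fixed and
\begin{equation*}
C/2<c\le C,\qquad Z<|t|\le2Z,\qquad N\asymp X/(CZ).
\end{equation*}
Here $1\le C\le Q$ and $X^{1/20}\le Z\le YX/Q$. Any terms added in this process are negligible by Lemma \ref{lem:weights}. Put $M=ZC/T$.

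In \eqref{eq:gN} substitute $z=\eta^2-t\eta+m$. Since $|\eta|\ll X^{1/100}$, this means that
\begin{equation}\label{eq:eta}
\eta=\frac t2\left(1-\sqrt{1-\frac{4(m-z)}{t^2}}\right),
\end{equation}
and we obtain
\begin{equation*}
g_{c,N}(t,m)=\frac T{c^{1+s}}\int\Xi_{c,N}(z)\widehat\varphi\Bigl(\frac{T\eta}{c}\Bigr)e\Bigl(\frac{X\eta}{c}\Bigr)\frac{dz}{|t-2\eta|}.
\end{equation*}
The integral is over $|m-z|\asymp M$. By \eqref{eq:Xi} and \eqref{eq:z}, we may restrict it to $|z|\le Y$, and
\begin{equation*}
\int\max_c|c^{-s}\Xi_{c,N}(z)|\,dz\ll(CN)^{-\sigma}\ll(Z/X)^{1/2}.
\end{equation*}
Consequently, the piece under consideration is
\begin{equation}\label{eq:piece}
\ll\frac{T}{(CZX)^{1/2}}\sup_{z,\gamma}\sum_{\substack{|t|\asymp Z\\|m-z|\asymp M}}|\LL_{t^2-4m}(s)|\,\Bigl|\sum_c\gamma_c\Kl(m;c)\widehat\varphi\Bigl(\frac{T\eta}{c}\Bigr)e\Bigl(\frac{X\eta}{c}\Bigr)\Bigr|.
\end{equation}
The supremum is over $|z|\le Y$ and over sequences $|\gamma_c|\le1$ supported on $C/2<c\le C$.

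If $M\le X^{1/20}$, we estimate \eqref{eq:piece} trivially, using \eqref{eq:Lbounds}. Since $CZ^2=MTZ\le YMX$, it is
\begin{equation*}
\lle X^{1/20}T(CZ^2/X)^{1/2}\lle TX^{3/40},
\end{equation*}
and can be discarded.

Let $M>X^{1/20}$, so that $|m|\asymp M$. Fix the signs of $t$ and $m$, which fixes the sign of $\eta$. By Mellin inversion, $\widehat\varphi(T\eta/c)$ is an absolutely convergent integral of the functions $|T\eta/c|^{i\tau}$. The factor $c^{-i\tau}$ is absorbed in $\gamma_c$, so $\widehat\varphi$ may be removed from \eqref{eq:piece}. Furthermore, $|z|/M\le1/Y$ and $M/Z^2\le X^{-1/25}$. Hence \eqref{eq:eta}, as a function of $|m|$ and $|t|$, has the form \eqref{eq:beta}.

Each integer $D$ has $O(1+M/Z)$ representations $D=t^2-4m$ in our range, and $D\ll Z^2$. By \eqref{eq:Lbounds},
\begin{equation*}
\sum_{t,m}|\LL_{t^2-4m}(s)|^2\lle Z(Z+M)\lle ZK.
\end{equation*}
Cauchy's inequality and Lemma \ref{lem:T} now bound \eqref{eq:piece} by
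\begin{equation*}
\lle\frac{T}{(CZX)^{1/2}}(ZK)^{1/2}\frac{C^{1/2}K}{R}=\frac{X}{T^{1/2}R}.
\end{equation*}
This proves \eqref{eq:saving}, uniformly on compact subsets of the strip.

\subsection{The critical line}

Let $\Re s_0=1/2$. Apply Hadamard's three circles theorem to $\Sigma(s)$ with centre $s_0+1/8$ and radii $1/8-\epsilon$, $1/8$ and $1/4$. On the inner circle \eqref{eq:saving} holds. On the outer circle $\Sigma(s)\ll X^{O(1)}$, and this bound enters with exponent $O(\epsilon)$. Hence \eqref{eq:saving} holds at $s_0$.

Part (b) of the theorem follows at once, after decreasing $\delta'$. For part (a) take $R=(X^5/T^{11})^{1/56}$. In the stated range of $T$ we have $1\le R\le X^{1/394}$ and $Q^6R^{44}=T^6R^{56}=K^5$. The remaining condition $QR^{44}\le K$ reads $R^{46}\le X/T^2$, which is equivalent to $T\ge X^{87/197}$. \qed

\section{Application}

This section contains the proof of Theorem \ref{thm:sharp}. We use the following consequence of the spectral decomposition; see \cite[Theorem 7.4]{BF} and \cite[Section 2]{BFR}. Let $\omega_1$ be supported in $[T/2,X]$ and equal to $1$ on $[T,X-T]$, with $\omega_1^{(j)}\ll T^{-j}$. Then
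\begin{equation}\label{eq:BF}
\sum_n\omega_1(n)\LL_{n^2-4}(1/2)-\int\omega_1(x)\mathfrak m(x)\,dx\ll X^{1+\epsilon}T^{-1/2}.
\end{equation}

Let $\theta\le1/6$ be admissible, so that $\LL_{n^2-4}(1/2)\ll n^{2\theta+\epsilon}$ by \eqref{eq:factor}. Put $E(x)=0$ for $x\le2$, and fix $\phi_1\in C_c^\infty([-1,0])$ with integral $1$. The terms $n\le T$ contribute only $O(T^{4/3+\epsilon})$, so \eqref{eq:BF} gives
\begin{equation*}
\int E(X+Ty)\phi_1(y)\,dy\lle XT^{-1/2}.
\end{equation*}
Choose a Schwartz function $\phi$ such that $\widehat\phi=1$ near $0$ and $\widehat\phi$ is supported in a compact interval on which $\widehat{\phi_1}\ne0$. Then $\phi=\phi_1*\phi_2$ for a Schwartz function $\phi_2$. Hence
\begin{equation}\label{eq:E1}
E_T(X):=\int E(X+Ty)\phi(y)\,dy\lle XT^{-1/2}.
\end{equation}
The pointwise bound for $\LL_{n^2-4}(1/2)$ gives
\begin{equation}\label{eq:E2}
E(X)-E_T(X)\lle X^{2\theta}T.
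\end{equation}

Now let $\varphi(u)=\int_u^\infty\bigl(\phi(y)-\frac12\phi(y/2)\bigr)dy$. Its Fourier transform is $(\widehat\phi(v)-\widehat\phi(2v))/(2\pi iv)$, which has compact support in $\R\setminus\{0\}$. With this $\varphi$ and $l=1$,
\begin{equation}\label{eq:E3}
E_T(X)-E_{2T}(X)=\Sigma(1/2)+O(T\log X),
\end{equation}
where the error term accounts for the integral of $\mathfrak m$ and for the terms $n\le2$.

Take $T_0=X^{97/219}$ and $T_1=2^jT_0$ with $X^{5/11}/2<T_1\le X^{5/11}$. Use \eqref{eq:E2} at $T_0$ and \eqref{eq:E1} at $T_1$. For the dyadic values of $T$ in between, use \eqref{eq:E3} and Theorem \ref{thm:main}(a). We obtain
\begin{equation*}
E(X)\lle X^{1/3}T_0+(X^3/T_0)^{17/56}+X^{17/22}\ll X^{170/219}.
\end{equation*}

Finally, let $1/8<\theta\le1/6$ and put $\tau=2/3-4\theta/3\in[4/9,1/2)$. Choose $0<\delta<1/2-\tau$, and let $\delta'\le1/200$ be as in Theorem \ref{thm:main}(b). The same argument with $T_0=X^{\tau-\delta'}$ and $T_1\asymp X^{1/2-\delta}$ yields
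\begin{equation*}
E(X)\lle X^{2\theta+\tau-\delta'}+X^{1-\tau/2-\delta'/2}+X^{3/4+\delta/2}.
\end{equation*}
All three exponents are smaller than $2\theta+\tau=1-\tau/2=2/3+2\theta/3$. \qed

\end{document}
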